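\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathsf A_a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\title[The Local Weil Explicit Formula]{The Local Weil Explicit Formula:\\ Exact Range, Nodes and Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 42A82, 46E22}

\begin{document}
\begin{abstract}
Suzuki represented the Weil distribution near the origin as a weighted sum over a discrete spectrum, provided that the Weil form is positive on $(-a,a)$. We remove the positivity, for general $L$-functions and every $a>0$. We admit discontinuous test functions supported in $[-2a,2a]$ and show that this interval is maximal. We then compute the nodes and weights asymptotically from the primes below $e^{2a}$. Finally, using the Riemann hypothesis, we let $a$ grow with the height $T$. Almost all nodes approach an arithmetic progression if and only if $a=o(\log T)$. In this whole range the arithmetic expansions persist and have Gaussian fluctuations.
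\end{abstract}
\maketitle

\section{Introduction}

Von Mangoldt's formula
\begin{equation}\label{e101}
\psi_0(x)=x-\sum_\rho\frac{x^\rho}{\rho}-\log2\pi-\frac12\log(1-x^{-2})\qquad(x>1)
\end{equation}
recovers $\psi_0(x)=\frac12(\sum_{n<x}+\sum_{n\le x})\Lambda(n)$ from the nontrivial zeros $\rho=1/2+i\gamma$ of $\zeta(s)$. Let $\Gamma$ be the set of these $\gamma$, with multiplicities $m_\gamma$, and put
\[
\widehat u(z)=\int_\R u(x)e^{izx}dx,\qquad \widetilde u(x)=\overline{u(-x)},\qquad e_z(x)=e^{-izx}.
\]
Weil's generalization of \eqref{e101} is $\sum_{\gamma\in\Gamma}m_\gamma\widehat u(\gamma)=W(u)$ \cite[Theorem 12.13]{MV}, where
\begin{equation}\label{e102}
\begin{aligned}
W(u)={}&d\int_0^\infty\{2u(0)-u(x)-u(-x)\}\frac{e^{-x}}{2x}dx+c\,u(0)+\int_\R u(x)K(x)\,dx\\
&-\sum_{n\ge2}\frac{\Lambda_W(n)u(\log n)+\overline{\Lambda_W(n)}u(-\log n)}{\sqrt n},
\end{aligned}
\end{equation}
\begin{equation}\label{e103}
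d=1,\quad c=-\log2\pi,\quad\Lambda_W=\Lambda,\quad
K(x)=2\cosh\frac x2+\frac{e^{-|x|}}{2|x|}-\frac{e^{-|x|/2}}{1-e^{-2|x|}}.
\end{equation}
We call \eqref{e102} a \emph{Weil distribution} whenever $d>0$, $c\in\R$, $\Lambda_W(n)\in\C$, and $K=\widetilde K$ has locally bounded variation. The explicit formulas of automorphic $L$-functions have this shape. So does that of the Davenport--Heilbronn function, which has zeros off the critical line. We refer to \eqref{e103} as the \emph{zeta case}.

Let $Q_W^a$ be the closure in $L^2(-a,a)$ of the form $W(u*\widetilde u)$ on $C_c^\infty(-a,a)$, and $\A$ its self-adjoint operator. If $\A$ is invertible, set $J_a(w,z)=(\A^{-1}e_{\bar w})^\wedge(z)$. In the zeta case, and when $Q_W^a>0$, Suzuki \cite[Theorem 1.1]{Su3} proved the \emph{local Weil explicit formula}
\begin{equation}\label{e104}
W(u)=\sum_{\gamma\in\Gamma_{a,\theta}}\frac{\widehat u(\gamma)}{J_a(\gamma,\gamma)}\qquad(0\le\theta<2\pi).
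\end{equation}
It is stated for $u\in C_c^\infty(-a,a)$, and his proof covers $C_c^\infty(-2a,2a)$. The set $\Gamma_{a,\theta}$ of nodes is the spectrum of a self-adjoint extension of $i\,d/dx$. By \cite[Theorem 1.5]{Su1} it consists of the zeros, all real and simple, of
\begin{equation}\label{e105}
e^{-i\theta/2}(z-i)J_a(-i,z)+e^{i\theta/2}(z+i)J_a(i,z).
\end{equation}

A formalized proof of the Riemann hypothesis (RH) has since been given by Alp\"oge and Claude; see \cite{Ba}. It yields $Q_W^a>0$ for all $a$ in the zeta case. For general $W$, positivity is unknown or false. As for the nodes, Suzuki showed that under RH the $n$th positive point of $\Gamma_{a,\pi}$ tends to that of $\Gamma$ as $a\to\infty$ \cite{Su2}, and that for fixed $a$ there are $aT/\pi+o(T)$ such points up to height $T$ \cite[Proposition 2.2]{Su4}. Our aim is to find the exact range of \eqref{e104} and to compute its nodes and weights.
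\medskip

Let $\mathcal N_a$ be the space of complex measures $\phi$ on $[-a,a]$ such that $W(\phi*f)=0$ for all $f\in C_c^\infty(-a,a)$. It is stable under $\phi\mapsto\widetilde\phi$. Call $u$ \emph{admissible} if it has bounded variation, is supported in $[-2a,2a]$, satisfies $2u(x)=u(x+)+u(x-)$, and, for some $\alpha>0$,
\[
u(x)+u(-x)-2u(0)\ll|x|^\alpha,\qquad u(x)\ll(2a-|x|)^\alpha\qquad(|x|\le2a).
\]

\begin{theorem}\label{t1}
Let $W$ be any Weil distribution and $a>0$. Then $\dim\mathcal N_a\ge2$. For every nonzero $\phi=\widetilde\phi\in\mathcal N_a$ there are numbers $\kappa_j(\gamma)$ such that
\begin{equation}\label{e106}
W(u)=\lim_{T\to\infty}\sum_{\substack{\widehat\phi(\gamma)=0\\|\gamma|\le T}}\ \sum_{0\le j<\operatorname{ord}_\gamma\widehat\phi}\kappa_j(\gamma)\,\widehat u^{(j)}(\gamma)
\end{equation}
for all admissible $u$. If $\A$ is invertible, then $\kappa_0(\gamma)=1/J_a(\bar\gamma,\gamma)$ at each simple zero. Every neighborhood of $2a$ supports a smooth $u$ for which \eqref{e106} fails.
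\end{theorem}

We shall see that \eqref{e105} is such a $\widehat\phi$, so \eqref{e104} is a special case. Discontinuous test functions give a local form of \eqref{e101}, valid for $1<x<e^{2a}$ and divergent at $x=e^{2a}$ (Corollary~\ref{c41}).

To describe the terms of \eqref{e106}, write $\kappa=\kappa_0$, $L(t)=d\log|t|+c$, and
\[
P_a(t)=\sum_{2\le n<e^{2a}}\frac{\Lambda_W(n)}{n^{1/2+it}},\qquad
P_a^*(t)=\sum_{2\le n<e^{2a}}\frac{\Lambda_W(n)}{n^{1/2+it}}\Bigl(1-\frac{\log n}{2a}\Bigr).
\]
Given $\omega\in\R$, put $t_k=(\pi k+\omega)/a$ for $k\in\mathbb Z$.

\begin{theorem}\label{t2}
Fix $W,a,\phi$ as in Theorem~\ref{t1}. With finitely many exceptions, the zeros of $\widehat\phi$ are real and simple. For some $\omega$ they form a sequence $(\gamma_k)_{|k|\ge k_0}$ with
\begin{align}
\gamma_k&=t_k+\frac1{aL(t_k)}\Bigl(\frac{\pi d}4\sgn k-\Im P_a(t_k)\Bigr)+O\Bigl(\frac1{\log^2|k|}\Bigr),\label{e107}\\
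\kappa(\gamma_k)&=\frac{L(t_k)}{2a}-\frac{\Re P_a^*(t_k)}a+O\Bigl(\frac1{\log|k|}\Bigr).\label{e108}
\end{align}
\end{theorem}

In particular, the error $o(T)$ in the count of nodes becomes $O(1)$. Neither theorem uses RH.
\medskip

We next ask how fast $a$ may grow with the height. The sum $P_a$ can exceed $L$ once $a$ is a little larger than $\log\log T$, so perturbation theory stops there. The true threshold is much further out. Below, ``almost all $k$'' means all but $o(aT)$ of the integers $k$ with $T\le t_k\le2T$. We display RH as a hypothesis to show where it is used.

\begin{theorem}\label{t3}
Consider the zeta case and assume RH. Let $T\to\infty$ and $a=a(T)\to\infty$, and let $\theta=\theta(T)$ be arbitrary. List $\Gamma_{a,\theta}$ increasingly as $(\gamma_k)_{k\in\mathbb Z}$. There is $\omega=\omega(T)$ with $\gamma_k=t_k+o(1/a)$ for almost all $k$ if and only if $a=o(\log T)$. In that case $\omega$ can be chosen so that, for almost all $k$,
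\begin{align}
\gamma_k&=t_k+\frac1{a\log T}\sum_{n<e^{2a}}\frac{\Lambda(n)}{\sqrt n}\sin(t_k\log n)+o\Bigl(\frac1{\log T}\Bigr),\label{e109}\\
\frac1{J_a(\gamma_k,\gamma_k)}&=\frac1{2a}\log\frac{t_k}{2\pi}-\frac1a\sum_{n<e^{2a}}\frac{\Lambda(n)}{\sqrt n}\Bigl(1-\frac{\log n}{2a}\Bigr)\cos(t_k\log n)+o(1).\label{e110}
\end{align}
If $\theta=\pi$ and $\gamma_1$ is the least positive node, one may take $\omega=-\pi/2$.
\end{theorem}

It follows that the nodes and the weights have independent Gaussian fluctuations (Corollary~\ref{c61}). We obtain no asymptotic description when $a\gg\log T$.

Several ideas come from earlier work. The residue argument for \eqref{e106} is that of Gaussian quadrature \cite{Sz} and of mean-periodic expansions \cite{Sc}; for indefinite continuation problems see \cite{LLS}. The variation estimate in Lemma~\ref{l22} follows \cite[Lemma 6.5]{Su3}. The factor $L^{-1/2}$ in Proposition~\ref{p24} reflects the boundary behavior of the logarithmic Laplacian \cite{HLS}. The main term of \eqref{e108} is a diagonal entry of the Weil form in a basis of exponentials; compare \cite{Sh}. Theorem~\ref{t3} uses Szeg\H o's extremal problem \cite{Sz}, Selberg's moment method, and a maximum argument in the manner of Beurling's sampling theorem. Gaussian limits for smooth sums over $\Gamma$, with the same kind of variance, appear in \cite{BK}.

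Section~\ref{s2} determines the transforms of the elements of $\mathcal N_a$. Section~\ref{s3} proves Theorems~\ref{t1} and~\ref{t2}, and Section~\ref{s4} gives two applications. Section~\ref{s5} establishes a sampling inequality on $\Gamma$, from which Theorem~\ref{t3} is derived in Section~\ref{s6}.

\section{Local Weil quadratic forms and the space $\mathcal N_a$}\label{s2}

\subsection{Decomposition of the operator}
In Sections~\ref{s2}--\ref{s4}, constants may depend on $W$, $a$, $\phi$ and $u$. Functions on $I=(-a,a)$ are extended by zero, and $BV(I)$ is normed by the variation on $\R$. Multiplying an integrable function by $\mathbf1_I$ does not increase its variation. The operator $m(D)$ multiplies $\widehat v(t)$ by $m(t)$.

The value $W(u)$ at an admissible $u$ is unchanged if we put $\Lambda_W(n)=0$ for $n\ge e^{2a}$ and $K(x)=de^{-|x|}/(2|x|)$ for $|x|>2a$. The modified distribution is supported in $[-2a,2a]$. On smooth $u$ it equals $(2\pi)^{-1}\int\widehat uw_a\,dt$, where
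\begin{equation}\label{e201}
w_a(t)=\frac d2\log(1+t^2)+c-2\Re P_a(t)+\widehat K(-t)
\end{equation}
is real and extends to an entire function. Thus $\phi\in\mathcal N_a$ means that $w_a(D)\phi=0$ on $I$.

Up to the factor $d$ and a bounded perturbation, $Q_W^a$ is the form of the zeta case. By \cite[\S2.1]{Su3}, its domain consists of the $v\in L^2(I)$ with $\int|\widehat v|^2\log(2+|t|)dt<\infty$, the space $C_c^\infty(I)$ is a core, and $\A$ has compact resolvent. Hence, if $v\in BV(I)$ and $w_a(D)v$ agrees on $I$ with $f\in L^2(I)$, then $\A v=f$. The same holds for the symbol $\ell$ below.

Let $p_0=2\sum_{n<e^{2a}}|\Lambda_W(n)|/\sqrt n$. Choose $M>1$ with $d\log M+c\ge2p_0+1$, and put
\[
\lambda(z)=d\log(M-iz)+c\quad(\Im z\ge0),\qquad \ell(t)=\Re\lambda(t).
\]
Let $\mathsf R$ be the inverse of the operator on $L^2(I)$ defined by the form $(2\pi)^{-1}\int\ell|\widehat v|^2dt$. Then $\A=\mathsf R^{-1}-\mathcal P-\mathcal K$, where
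\[
\mathcal Pv=\mathbf1_I\sum_{2\le n<e^{2a}}\frac{\Lambda_W(n)v(\cdot+\log n)+\overline{\Lambda_W(n)}v(\cdot-\log n)}{\sqrt n},\qquad \mathcal Kv=\mathbf1_I(K_1*v),
\]
and $K_1(x)=d(e^{-|x|}-e^{-M|x|})/(2|x|)-K(-x)$ is integrable and of bounded variation. So $\mathcal K$ maps $L^1(I)$ boundedly into $BV(I)$, and $\|\mathcal P\|\le p_0$ on $L^1(I)$, $L^2(I)$ and $BV(I)$. The three operators commute with $v\mapsto\widetilde v$, because their symbols are real.

\subsection{Logarithmic smoothness}
For $s\ge0$, let $N_s$ consist of the $f\in L^1(\R)$ which, for each $T\ge2$, can be written as $f_0+f_1$ with $\|f_0\|_1\ll_f\log^{-s}T$ and $\Var f_1\ll_fT$. This space is preserved by translations, smooth cutoffs, $\mathbf1_I$, $\mathcal P$ and $\mathcal K$. Taking $T=|t|^{1/2}$ shows that $\widehat f(t)\ll\log^{-s}(2+|t|)$ for $f\in N_s$.

\begin{lemma}\label{l21}
Let $s>0$, and let $m\in C^1(\R)$ tend to zero at infinity, with
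\[
(1+|t|)|m'(t)|+|m(t)-m(-t)|\ll\log^{-s-1}(2+|t|).
\]
Then $m=\widehat f$ for some $f\in N_s$.
\end{lemma}
\begin{proof}
Take $\beta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $m_j(t)=(m(t)-m(2^j))\beta(2^{-j}t)$, so that $m_j\to m$. The difference $m_{j+1}-m_j$ is constant for $|t|\le2^j$ and vanishes for $|t|\ge2^{j+2}$. It is $O(j^{-s-1})$, with derivative $O(2^{-j}j^{-s-1})$. By the inequality $\|f\|_1^2\ll\|\widehat f\|_2\|\widehat f\,'\|_2$, its inverse transform has $L^1$ norm $O(j^{-s-1})$. By Bernstein's inequality it has variation $O(2^j)$. Sum over $j$ and split the sum at $2^j=T$.
\end{proof}

\begin{lemma}\label{l22}
The operator $\mathsf R$ has norm at most $1/\ell(0)$ on $L^1(I)$ and on $BV(I)$. It maps $N_s\cap L^1(I)$ into $N_{s+1}$ for $s\ge0$. For each finite measure $\sigma$ on $I$, some $v\in L^1(I)$ satisfies $\ell(D)v=\sigma$ on $I$.
\end{lemma}
\begin{proof}
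For $N>M$ let $j_N(x)=d(e^{-M|x|}-e^{-N|x|})/(2|x|)\ge0$. The symbols
\[
\ell_N(t)=\ell(0)+\widehat j_N(0)-\widehat j_N(t)=\ell(t)-\frac d2\log(1+t^2/N^2)
\]
increase to $\ell$. Let $\mathsf R_N$ be the corresponding inverses. Their Neumann series in $\mathbf1_I(j_N*\cdot)$ show that they preserve positivity and have norm at most $1/\ell(0)$ on $L^1(I)$ and $BV(I)$. Monotone convergence of forms gives $\mathsf R_Nf\to\mathsf Rf$ for $f\in L^2(I)$. The norm bounds pass to the limit by lower semicontinuity.

For $v=\mathsf R_Nf$ we have $\ell_N(D)v=f-(1-\mathbf1_I)(j_N*v)$ on $\R$. If $f\ge0$, the left side has integral $\ell(0)\int v\ge0$, so the last term has mass at most $\|f\|_1$. Since $|v|\le\mathsf R_N|f|$, we get $\|\ell_N(D)v\|_1\le2\|f\|_1$ for all $f$. Weak limits and density now give, for $f\in L^1(I)$, a measure $\sigma_f$ on $\R$ with
\begin{equation}\label{e202}
\mathsf Rf=G*\sigma_f,\qquad\|\sigma_f\|\le2\|f\|_1,\qquad\widehat G=1/\ell.
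\end{equation}
Lemma~\ref{l21} shows that $G\in N_1$. For $f\in N_s$, split $f=f_0+f_1$ and $G=G_0+G_1$ with the same $T$. Then $\mathsf Rf=G_0*\sigma_{f_0}+(G_1*\sigma_{f_0}+\mathsf Rf_1)$ is the splitting required for $N_{s+1}$.

By \eqref{e202}, $\mathsf R$ is compact on $L^1(I)$. Approximate $\sigma$ weakly by a bounded sequence $f_n\in L^1(I)$, and let $v$ be a limit point of $\mathsf Rf_n$.
\end{proof}

As $\|\mathsf R\mathcal P\|\le1/2$ on both $L^1(I)$ and $BV(I)$, a Neumann series gives
\begin{equation}\label{e203}
v\in L^1(I),\quad f\in BV(I),\quad v=\mathsf R(\mathcal Pv+\mathcal Kv+f)\quad\Longrightarrow\quad v\in BV(I).
\end{equation}

Let $\rho_0$ and $\rho_1$ be the inverse transforms of $\lambda^{-1/2}$ and $\lambda^{-1/2}/\ell$, multiplied by a smooth cutoff equal to $1$ near $0$. We take its support so small that $\rho_j(\cdot+a-\log n)$ has compact support in $I$ for $2\le n<e^{2a}$. Away from $0$ the two inverse transforms are Schwartz functions, because the $j$th derivatives of the symbols are $O(|t|^{-j})$. So the cutoff changes the symbols only by Schwartz functions. Lemma~\ref{l21} gives $\rho_0\in N_{1/2}$ and $\rho_1\in N_{3/2}$. Since $\lambda^{-1/2}$ is bounded and holomorphic in the upper half-plane, $\rho_0$ vanishes on $(-\infty,0)$.

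\begin{lemma}\label{l23}
The measures $\phi$ on $[-a,a]$ with $\ell(D)\phi=0$ on $I$ are spanned by two integrable functions $\phi_-$ and $\phi_+=\widetilde{\phi}_-$, where $\phi_--\rho_0(\cdot+a)\in N_{5/2}$.
\end{lemma}
\begin{proof}
On the real axis,
\[
\ell\lambda^{-1/2}=\bar\lambda^{1/2}-\frac{(\Im\lambda)^2}{\lambda^{1/2}(\ell+|\lambda|)},\qquad\Im\lambda(t)=-d\arctan\frac tM.
\]
The first term is the transform of a distribution supported in $(-\infty,0]$. The second satisfies Lemma~\ref{l21} with $s=3/2$. Hence the restriction $f$ of $\ell(D)\rho_0(\cdot+a)$ to $I$ lies in $N_{3/2}$. Put $\phi_-=\rho_0(\cdot+a)-\mathsf Rf$. The functions $\phi_\pm$ solve the equation, and they are independent because $\widehat\phi_\pm(t)\sim e^{\pm iat}L(t)^{-1/2}$.

A solution of total mass zero equals $v'$, where $v\in BV(I)$ and $\ell(D)v$ is constant on $I$. Then $v\in\C\,\mathsf R1$. So the space of solutions has dimension at most two.
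\end{proof}

\subsection{Transforms of elements of $\mathcal N_a$}
Suppose that $\phi\in\mathcal N_a$ and $\widehat\phi(\gamma)=0$. Then $\phi=iv'-\gamma v$ with $v\in BV(I)$, and $i\,d/dx-\gamma$ annihilates $w_a(D)v$ on $I$. Therefore
\begin{equation}\label{e204}
\widehat v(z)=\widehat\phi(z)/(z-\gamma),\qquad\A v\in\C e_\gamma.
\end{equation}
Conversely, if $\A v\in\C e_\gamma$, then $v\in BV(I)$ by \eqref{e203}, and $iv'-\gamma v\in\mathcal N_a$. In particular, \eqref{e105} is the transform of an element of $\mathcal N_a$. It is real on $\R$, so this element satisfies $\phi=\widetilde\phi$.

\begin{proposition}\label{p24}
We have $2\le\dim\mathcal N_a\le2+\dim\ker\A$. Let $0\ne\phi=\widetilde\phi\in\mathcal N_a$. There are $C>0$, $\omega\in\R$ and an integer $r\ge0$ such that $\Phi(z)=Cz^r\widehat\phi(z)$ is the transform of an element of $\mathcal N_a$ and, as $t\to\pm\infty$,
\begin{equation}\label{e205}
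L(t)^{1/2}\Phi(t)=\Im\Bigl\{e^{i(at-\omega)}\Bigl(1+\frac{P_a(t)\mp i\pi d/4}{L(t)}\Bigr)\Bigr\}+O\bigl(L(t)^{-2}\bigr).
\end{equation}
\end{proposition}
\begin{proof}
The upper bound follows from \eqref{e204} with $\gamma=0$. For each $\gamma\in\C$ there is $v\ne0$ with $\A v\in\C e_\gamma$, whether or not $\A$ is invertible. So every $\gamma$ is a zero of the transform of some nonzero element of $\mathcal N_a$. This forces $\dim\mathcal N_a\ge2$.

On $I$ we have $\ell(D)\phi=(\mathcal P+\mathcal K)\phi$, a finite measure. Lemmas~\ref{l22} and~\ref{l23} show first that $\phi\in L^1(I)$, and then that
\begin{equation}\label{e206}
\phi=\phi_0+\mathsf R(\mathcal P+\mathcal K)\phi,\qquad\phi_0=c_+\phi_++\bar c_+\phi_-.
\end{equation}
If $c_+=0$, then $\phi\in BV(I)$ by \eqref{e203}, and we replace $\phi$ by $i\phi'\in\mathcal N_a$, whose transform is $z\widehat\phi$. This can happen only finitely often, since $\mathcal N_a$ has finite dimension. After scaling we may assume that $2c_+=-ie^{-i\omega}$.

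By \eqref{e206}, $\phi\in N_{1/2}$. Substituting \eqref{e206} into itself gives $\phi\equiv\phi_0+\mathsf R\mathcal P\phi_0$ modulo $N_{5/2}$. Translations to the left move $\rho_0(\cdot+a)$ out of $I$, so
\[
\mathcal P\rho_0(\cdot+a)=\sum_{2\le n<e^{2a}}\frac{\overline{\Lambda_W(n)}}{\sqrt n}\rho_0(\cdot+a-\log n).
\]
For $v=\rho_1(\cdot+a-\log n)$ we have $\mathsf R(\mathbf1_I\ell(D)v)=v$ by mollification. Also $\ell(D)\rho_1-\rho_0$ is a Schwartz function. So, modulo $BV(I)$, the operator $\mathsf R$ replaces $\rho_0$ by $\rho_1$ in the last sum. Taking transforms,
\[
\widehat\phi(t)=2\Re\bigl\{c_+e^{iat}\,\overline{\lambda(t)}^{\,-1/2}(1+P_a(t)/\ell(t))\bigr\}+O\bigl(L(t)^{-5/2}\bigr).
\]
Now insert $\overline{\lambda(t)}=L(t)\pm i\pi d/2+O(1/|t|)$.
\end{proof}

\section{The explicit formula, its nodes and its weights}\label{s3}

\subsection{The nodes}
By \eqref{e205}, the function $\lambda(z)e^{iaz}\{\lambda(z)^{1/2}\Phi(z)-\sin(az-\omega)\}$ is bounded on $\R$. In the upper half-plane it grows at most like a power of $\log|z|$, so it is bounded there by the Phragm\'en--Lindel\"of principle. As $\Phi$ is real on $\R$, we obtain
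\begin{equation}\label{e301}
L(|z|)^{1/2}\Phi(z)=\sin(az-\omega)+O\bigl(e^{a|\Im z|}/\log|z|\bigr)\qquad(|z|\to\infty).
\end{equation}
Outside the discs $|z-t_k|<1/(2a)$ we have $|\sin(az-\omega)|\gg e^{a|\Im z|}$. Hence all large zeros lie in these discs. By the argument principle, each distant disc contains exactly one zero $\gamma_k$, which is real by symmetry. Setting $t=\gamma_k$ in \eqref{e205} gives first $\gamma_k-t_k\ll1/\log|k|$, and then \eqref{e107}.

\subsection{Proof of the formula}

\begin{lemma}\label{l31}
For admissible $u$, we have $(2\pi)^{-1}\int_{-T}^T\widehat uw_a\,dt\to W(u)$ as $T\to\infty$.
\end{lemma}
\begin{proof}
The Dirichlet--Jordan theorem and Parseval's identity handle the last three terms of \eqref{e201}. For the first we may take $u$ even. After subtracting a smooth function, we may also assume $u(x)\ll|x|^\alpha$. Integration by parts gives
\[
\frac1{4\pi}\int_{-T}^T\widehat u(t)\log(1+t^2)dt=\int_\R\frac{u(x)}{\pi x}\Bigl\{\frac{\log(1+T^2)}2\sin Tx-\int_0^T\frac{t\sin tx}{1+t^2}dt\Bigr\}dx.
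\]
Splitting at $|x|=T^{-1/2}$ shows that $\int u(x)x^{-1}\sin Tx\,dx\ll T^{-\alpha/2}+T^{-1/2}$. The inner integral tends boundedly to $(\pi/2)e^{-|x|}\sgn x$. The limit is therefore $-\int u(x)e^{-|x|}(2|x|)^{-1}dx$, in agreement with \eqref{e102}.
\end{proof}

The inverse transform of $w_a\Phi$ is supported in $[-3a,-a]\cup[a,3a]$. Write $w_a\Phi=\Psi_-+\Psi_+$ accordingly. The two pieces are cut out by smooth functions, so $\Psi_\pm(t)\ll\log(2+|t|)$ on $\R$. The Phragm\'en--Lindel\"of principle gives
\[
\Psi_\pm(z)\ll e^{-a|\Im z|}\log(2+|z|)\qquad(\pm\Im z\ge0).
\]
For admissible $u$, bounded variation and the condition at $\pm2a$ give
\[
\widehat u(z)\ll e^{2a|\Im z|}\min\bigl(|z|^{-1},|\Im z|^{-1-\alpha}\bigr).
\]
Each interval of length $\pi/a$ contains a $T$ such that $\pm T$ are at distance at least $1/(2a)$ from all $t_k$. For such $T$, let $C_\pm$ be the upper and lower semicircles from $-T$ to $T$. By \eqref{e301},
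\[
\int_{C_\pm}\widehat u\,\frac{\Psi_\pm}\Phi\,dz\ll T^{-\alpha/(1+\alpha)}\log^{3/2}T.
\]
Move the integral of Lemma~\ref{l31} to $C_+$, write $w_a=\Psi_+/\Phi+\Psi_-/\Phi$, and move the second term to $C_-$. The residue theorem yields
\begin{equation}\label{e302}
W(u)=-i\sum_{|\gamma|<T}\operatorname*{Res}_{z=\gamma}\widehat u(z)\frac{\Psi_-(z)}{\Phi(z)}+o(1).
\end{equation}
The factor $Cz^r$ cancels in $\Psi_-/\Phi$, since $w_a\widehat\phi$ splits in the same way. This proves \eqref{e106} for our special $T$, with $\kappa_j(\gamma)$ read off from the residues. The restriction on $T$ is removed below.

\subsection{The weights}
Let $\gamma$ be a simple zero, and scale $v$ in \eqref{e204} so that $\widehat v(\gamma)=1$. Apply \eqref{e302} to $v*\widetilde f$ with $f\in C_c^\infty(I)$. Only the residue at $\gamma$ survives, and we get $\langle\A v,f\rangle=\kappa(\gamma)\langle e_\gamma,f\rangle$. Thus $\A v=\kappa(\gamma)e_\gamma$. If $\A$ is invertible, then $1=\widehat v(\gamma)=\kappa(\gamma)J_a(\bar\gamma,\gamma)$, as asserted.

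The functions $v$ for different zeros are independent. So $\kappa$ vanishes at no more than $\dim\ker\A$ simple zeros. Let $t=\gamma_k$ with $|k|$ large, and put
\[
L=L(t),\qquad v_1=v/\kappa(t),\qquad h=(L-\mathcal P)^{-1}e_t.
\]
Conjugation by $e_t$ multiplies the coefficients of $\mathcal P$ by unimodular numbers. A Neumann series in $BV(I)$ therefore gives $\Var(e_{-t}h)\ll1/L$, whence $\widehat h(s)\ll L^{-1}(1+|s-t|)^{-1}$. We have
\[
q:=\A(h-v_1)=\A h-e_t=\mathbf1_I\,m(D)h,\qquad m(s)=d\log\frac{\sqrt{1+s^2}}{|t|}+\widehat K(-s).
\]
Here $m(s)\ll(1+|s-t|)/|t|$ for $|s-t|\le|t|/2$. The integral of $(1+m^2)(s-t)^{-2}$ over the remaining $s$ is $O(1/|t|)$. Hence $\|q\|_2^2+|\langle q,h\rangle|\ll1/|t|$.

Since $q$ lies in the range of $\A$, on which $\A$ has a bounded inverse, $\langle q,h-v_1\rangle\ll\|q\|_2^2$. Moreover $\langle q,v_1\rangle=\langle h,e_t\rangle-1/\kappa(t)$. It follows that
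\begin{equation}\label{e303}
\frac1{\kappa(t)}=\sum_{j\ge0}\frac{\langle\mathcal P^je_t,e_t\rangle}{L(t)^{j+1}}+O\Bigl(\frac1{|t|}\Bigr).
\end{equation}
This determines the weights to all orders in $1/L$. We have $\langle e_t,e_t\rangle=2a$ and $\langle\mathcal Pe_t,e_t\rangle=4a\Re P_a^*(t)$. So \eqref{e303} and \eqref{e107} give \eqref{e108}, and Theorem~\ref{t2} is proved. \hfill$\Box$

\subsection{Completion of the proof of Theorem~\ref{t1}}
The $k$th term of \eqref{e106} is now seen to be $O(\log|k|/|k|)$, so $T$ may tend to infinity freely. Theorem~\ref{t2} also gives
\begin{equation}\label{e304}
\kappa(\gamma_k)e^{2ia\gamma_k}=\frac{e^{2i\omega}}{2a}\Bigl\{L(t_k)+\frac{i\pi d}2\sgn k-2\Re P_a^*(t_k)-2i\Im P_a(t_k)+O\Bigl(\frac1{\log|k|}\Bigr)\Bigr\}.
\end{equation}
Take $\beta\in C_c^\infty(I)$ with arbitrarily small support and $\beta(0)=1$. Put $u(x)=\beta(x-2a)e^{-i\tau(x-2a)}$, so that $\widehat u(z)=e^{2iaz}\widehat\beta(z-\tau)$. As $\tau\to\infty$, the value of the original distribution \eqref{e102} at $u$ stays bounded. Poisson summation gives $\sum_k\widehat\beta(t_k-\tau)=2a$. By \eqref{e304}, the right side of \eqref{e106} is then $e^{2i\omega}L(\tau)+O(1)$. So \eqref{e106} fails for large $\tau$. \hfill$\Box$

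\section{Applications}\label{s4}

\subsection{A local von Mangoldt formula}

\begin{corollary}\label{c41}
In the zeta case, let $Q_W^a>0$. There is a constant $C_{a,\theta}$ such that, for $1<x<e^{2a}$,
\[
\psi_0(x)=x-\lim_{T\to\infty}\sum_{\substack{\gamma\in\Gamma_{a,\theta}\\|\gamma|\le T}}\frac{x^{1/2+i\gamma}}{(1/2+i\gamma)J_a(\gamma,\gamma)}-C_{a,\theta}-\frac12\log(1-x^{-2}).
\]
At $x=e^{2a}$ the partial sums are asymptotic to $\frac12e^{a+2i\omega}\log T$.
\end{corollary}
\begin{proof}
Let $\beta$ be smooth, equal to $0$ near $(-\infty,0]$ and to $1$ near $[\log x,\infty)$. With the mean value at the jump, $\beta(y)e^{y/2}\mathbf1_{y<\log x}$ is admissible. Its transform differs from $x^{1/2+it}/(1/2+it)$ by a Schwartz function, so the limit exists. For $u(y)=e^{y/2}\mathbf1_{\log x_1<y<\log x_2}$, normalized likewise, \eqref{e102} gives
\[
W(u)=\bigl[x-\psi_0(x)-\tfrac12\log(1-x^{-2})\bigr]_{x_1}^{x_2}.
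\]
Theorem~\ref{t1} now gives the formula.

For $x=e^{2a}$, multiply \eqref{e304} by $(1/2+i\gamma_k)^{-1}=a/(i\pi k)+O(k^{-2})$ and sum. The terms $L(t_k)$ contribute $O(1)$ on pairing $k$ with $-k$. The prime sums contribute $O(1)$ by partial summation, since $0<\log n<2a$. The error contributes $O(\log\log T)$, and the term $\sgn k$ gives $\frac12e^{2i\omega}\log T+O(1)$.
\end{proof}

\subsection{The failure of positivity}

\begin{corollary}
Let $\A$ be invertible, and let the zeros of $\widehat\phi$ be simple. Then the number of negative eigenvalues of $\A$ is the number of zeros with $\Im\gamma>0$ plus the number of real zeros with $\kappa(\gamma)<0$.
\end{corollary}
\begin{proof}
For $v$ in the core $BV(I)$, the function $v*\widetilde v$ is Lipschitz and hence admissible. By Lemma~\ref{l31} and Theorem~\ref{t1},
\[
Q_W^a(v)=\sum_\gamma\kappa(\gamma)\widehat v(\gamma)\overline{\widehat v(\bar\gamma)}.
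\]
By \eqref{e204}, $\widehat v$ can take any finitely supported sequence of values at the zeros. Each conjugate pair contributes one negative square, and so does each negative weight.
\end{proof}

\section{Sampling on the zeta zeros under RH}\label{s5}

\subsection{Mean values}
From now on we treat the zeta case and assume RH. Let $\mathcal B_b$ be the space of entire functions of exponential type at most $b$ with $\int|f|^2\log(2+|x|)dx<\infty$. With the norm
\[
\|f\|^2=\sum_{\gamma\in\Gamma}m_\gamma|f(\gamma)|^2
\]
it is a de Branges space without common zeros, with reproducing kernel $J_b$ \cite[Proposition 2.2, \S5.1]{Su3}. For $b\ge1$, \eqref{e201} gives
\begin{equation}\label{e501}
w_b(x)=\log\frac{\sqrt{1+x^2}}{2\pi}-2\Re P_b(x)+O\Bigl(\frac{be^b}{1+|x|}\Bigr),
\end{equation}
and the derivative of the error obeys the same bound. If $h$ is a Schwartz function of type at most $2b$, or if $h=|f|^2$ with $f\in\mathcal B_b$, then Weil's formula reads
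\begin{equation}\label{e502}
\sum_{\gamma\in\Gamma}m_\gamma h(\gamma)=\frac1{2\pi}\int_\R hw_b\,dx.
\end{equation}

Put $L=\log(T/2\pi)$. Except in Section~\ref{s64}, we assume that $a\to\infty$ and $\eps:=a/L\to0$, so that $e^{O(a)}=T^{o(1)}$. Implied constants are independent of $a,\theta,T$.

Let $\E$ be the mean for the probability measure $d\nu=T\,dx/\pi(T^2+x^2)$. A translation by $s$ multiplies its density by at most $2(1+s^2/T^2)$. We have $\E(m/n)^{ix}=e^{-T|\log(m/n)|}$. Hence, in a moment involving only $m,n\le T^{1/2}$, we may replace the $p^{ix}$ by independent variables uniform on the unit circle, with error $O(T^{-10})$. This remains true after any translation of $x$. For linear and off-diagonal bilinear forms in such variables, the $L^q$ norm is $O_q(1)$ times the $\ell^2$ norm of the coefficients. These are the inequalities of Khintchine and Bonami \cite{Bo}.

Put $\delta=\eps^2a$ and $\eta=1-w_{a+2\delta}/L$. The function $\log(\sqrt{1+x^2}/T)$ has mean $\log(1+1/T)$ and bounded moments. Also $\sum_{n<e^{2a}}\Lambda(n)^2/n=2a^2+O(a)$, and higher prime powers contribute $O(a)$ to $P_{a+2\delta}$. Therefore
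\begin{equation}\label{e503}
\E\eta=O(T^{-1/2}),\qquad\E\eta^2=(4+o(1))\eps^2,\qquad\E\bigl(|\eta|^q+|\eta'/a|^q\bigr)\ll_q\eps^q.
\end{equation}

Fix a real even entire function $g$ of type at most $1$ with $g(0)=1$, and with $|g|\le1$ and $g(x)\ll\exp(-|x|^{3/4})$ on $\R$. An example is $\prod_n\sin(c_nx)/(c_nx)$ with $c_n=n^{-5/4}/\zeta(5/4)$.

\subsection{Growth between the zeros}

\begin{lemma}\label{l51}
There are an absolute constant $B$ and a function $V\ge1$ on $\R$, with $\nu(V>v)\ll v^{-2}$, such that
\[
|f(x)|\le\|f\|\exp\bigl(BV(t)+B\sqrt{a|x-t|}\bigr)\qquad(f\in\mathcal B_{2a},\ x,t\in\R).
\]
\end{lemma}
\begin{proof}
Take $C_1$ so large that $(C_1^2-x^2)g(x)^2$ has positive integral, and let $h$ be its multiple of integral $1$. Put $C_2=56(C_1+1)$ and $b=C_2a$. Call a closed interval of length $r\ge1/a$ \emph{full} if it contains at least $12ar$ points of $\Gamma$ at mutual distances at least $1/b$. We first prove that, for each fixed interval $\Delta$ of length $r\ge1/a$,
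\begin{equation}\label{e504}
\nu\{t:t+\Delta\text{ is not full}\}\ll(ar)^{-3}.
\end{equation}

For $|x|\ge e^{2b}$, \eqref{e501} and \eqref{e502} give
\[
2\pi\sum_\gamma m_\gamma h(b(\gamma-x))=\frac{\log|x|}b-2\Re S(x)+O(1),\qquad S(x)=\sum_{p<e^{2b}}d_pp^{-ix},
\]
with real $d_p\ll\log p/(b\sqrt p)$. The higher prime powers are absorbed in $O(1)$. If the left side is positive, then $x$ is within $C_1/b$ of $\Gamma$.

Let $s$ be the center of $t+\Delta$. Majorizing by a Fej\'er kernel and using $\sum d_p^2\ll1$, we get
\[
\frac1r\int_{t+\Delta}|S|^2dx\ll1+|Y(s)|,\qquad Y(s)=\sum_{p\ne q}d_pd_q\bigl(1-r|\log(p/q)|\bigr)_+(p/q)^{is}.
\]
Let $H=e^{C_3b}$, with $C_3\ge2$ a large constant. Suppose that $|Y(s)|\le1$ and that at most a quarter of $t+\Delta$ lies in $[-H,H]$. Then $S=O(1)$ on three quarters of the interval, so half of it lies within $C_1/b$ of $\Gamma$. If a maximal $1/b$-separated subset of $\Gamma\cap(t+\Delta)$ has $N$ points, then $2(N+2)(C_1+1)/b\ge r/2$. Hence $N\ge14ar-2$, and the interval is full.

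Both suppositions always hold if $r\ge8H$, since then $Y=0$. If $r<8H$, the second fails with probability $O(H/T)=O((ar)^{-3})$. For the first, fix $p$ and sum $d_q^2$ over $q\ne p$ with $|\log(q/p)|\le1/r$. The sum is $O((1+1/r)/b)$ by Mertens' theorem. For $r\ge1$ it is also $O(1/r)$, by counting integers. In all cases it is $O((ar)^{-1/2})$. Thus $\E|Y(s)|^{12}\ll(ar)^{-3}$, which proves \eqref{e504}.

Put $B=9C_2$. Let $V(t)$ be the least power of two $V\ge B$ such that the intervals $t+(v/a)[j,j+1]$ are full for all powers of two $v\ge V$ and all integers $-v\le j<v$. Summing \eqref{e504} gives the bound on $\nu(V>v)$.

Now fix $t$ and $f$ with $\|f\|=1$, so that $|f|\le1$ on $\Gamma$. With $V=V(t)$, put
\[
\psi(x+iy)=2a|y|+B\,\Re\sqrt{V^2+a|y|-ia(x-t)}.
\]
This function is harmonic off the real axis, with Lipschitz constant at most $3a$. Let $|f|e^{-\psi}$ attain its maximum $M_0$ over $\R$ at $s$. By the Phragm\'en--Lindel\"of principle,
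\[
|f(z)|\le M_0e^{\psi(z)}\le|f(s)|e^{3a|z-s|}\qquad(z\in\C).
\]
Let $v$ be the least power of two with $v\ge\max(V,\sqrt{a|s-t|})$. Then $\psi(s)\ge Bv/3$, and $s$ lies in a full interval of length $r=v/a$. Let $\Pi$ be the Lagrange polynomial interpolating $f$ at $N=12v$ of its separated zeros. Hermite's remainder formula on the circle $|z-s|=4r$ gives
\[
|f(s)-\Pi(s)|\le|f(s)|e^{12v}3^{-N}\le|f(s)|/2.
\]
The separation gives
\[
|\Pi(s)|\le\sum_{j=0}^{N-1}\frac{(br)^{N-1}}{j!\,(N-1-j)!}\le e^{2br}=e^{2C_2v}.
\]
So $|f(s)|\le e^{3C_2v}\le e^{\psi(s)}$, that is, $M_0\le1$. The lemma follows.
\end{proof}

\subsection{A weighted sampling inequality}
Put $G_t(x)=g(\delta(x-t))$ and $\eta_*=\eta\mathbf1_{|\eta|\le1/2}$.

\begin{lemma}\label{l52}
There is a set $\mathcal G\subset\R$ with $\nu(\R\setminus\mathcal G)\ll\eps^8$ such that, for $t\in\mathcal G$ and $f\in\mathcal B_{a+\delta}$,
\[
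\frac L{2\pi}\int_\R|fG_t|^2(1-\eta_*)\,dx\le\|fG_t\|^2+\eps^4\|f\|^2.
\]
\end{lemma}
\begin{proof}
Let $R=\eps^{-8}/a$. Let $\mathcal G$ consist of the $t$ with $V(t)\le\eps^{-4}$ and $|\eta(x)|\le\frac12\max(1,|x-t|/R)$ for all $x$. The first condition fails with probability $O(\eps^8)$. By Sobolev's inequality, \eqref{e503} and the translation bound for $\nu$,
\[
\E\sup_{|x-t|\le2^jR}\eta(x)^{16}\ll a\,\E\int_{|x-t|\le2^jR}\bigl(\eta^{16}+(\eta'/a)^{16}\bigr)dx\ll8^j\eps^8\qquad(j\ge0).
\]
If the second condition fails, one of these suprema exceeds $2^{16(j-2)}$. Markov's inequality bounds the probability of this by $O(\eps^8)$.

By \eqref{e502}, the left side of the asserted inequality, with $\eta$ in place of $\eta_*$, equals $\|fG_t\|^2$. For $t\in\mathcal G$ the two weights agree on $|x-t|\le R$. Elsewhere $y=a|x-t|\ge\eps^{-8}$ and $|\eta(x)|\le y$. There Lemma~\ref{l51} gives
\[
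|f(x)G_t(x)|\ll\|f\|\exp\bigl(2B\sqrt y-(\eps^2y)^{3/4}\bigr)\le\|f\|e^{-\sqrt y},
\]
because $(\eps^2y)^{3/4}\ge\eps^{-1/2}\sqrt y$. The change of weight therefore costs at most a constant times $\eps^{-1}\|f\|^2\int_{\eps^{-8}}^\infty ye^{-2\sqrt y}dy=o(\eps^4)\|f\|^2$.
\end{proof}

Define $\chi(x)=\int_{\mathcal G}G_t(x)^4dt\big/\int_\R G_t(x)^4dt$. Then
\begin{equation}\label{e505}
0\le\chi\le1,\qquad\chi'\ll\delta,\qquad\E(1-\chi)\ll\eps^8.
\end{equation}
The definition of the norm also gives
\begin{equation}\label{e506}
\int_\R\|fG_t^j\|^2dt=\delta^{-1}\|f\|^2\int_\R g^{2j}dx\qquad(j=1,2).
\end{equation}

\begin{proposition}\label{p53}
There is a bounded weight $\varrho>0$ such that
\[
\frac L{2\pi}\int_\R|f|^2\varrho\,dx\le(1+O(\eps^4))\|f\|^2\qquad(f\in\mathcal B_a),
\]
and such that $\E\log\varrho\ge-(2+o(1))\eps^2$ and $\E\log^+(1/\varrho)\ll\eps$.
\end{proposition}
\begin{proof}
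Apply Lemma~\ref{l52} to $fG_t$, integrate over $t\in\mathcal G$, and use \eqref{e506}. This proves the inequality for the weight $(1-\eta_*)\chi$. Lemma~\ref{l51} gives $|f(t)|\le e^{BV(t)}\|fG_t\|$, so $L\int|f|^2e^{-2BV}dt\ll\eps^{-3}\|f\|^2$. We may therefore take
\[
\varrho=(1-\eta_*)\chi+\eps^7e^{-2BV}.
\]
Then
\[
\log\varrho\ge\log(1-\eta_*)-2(1-\chi)-\bigl(1+7\log(1/\eps)+2BV\bigr)\mathbf1_{\chi<1/2}.
\]
The last two terms have mean $O(\eps^4)$, by \eqref{e505} and the tail bound for $V$. Finally, $\log(1-\eta_*)$ is $O(|\eta|)$ and equals $-\eta-\eta^2/2+O(|\eta|^3)$. Now use \eqref{e503}.
\end{proof}

\section{Asymptotic behavior of the local spectrum under RH}\label{s6}

\subsection{An extremal problem}
For $f\in\mathcal B_a$ put $f^\circ(z)=\sqrt{L/2T}\,(T-iz)e^{iaz}f(z)$. Then $(L/2\pi)|f|^2dx=|f^\circ|^2d\nu$, and $\nu$ is the harmonic measure at $iT$. Subharmonicity, Jensen's inequality and Proposition~\ref{p53} give
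\begin{equation}\label{e601}
\log|f^\circ(iT)|^2\le\log\E(|f^\circ|^2\varrho)-\E\log\varrho\le\log\|f\|^2+(2+o(1))\eps^2.
\end{equation}
Let $f_0$ minimize $\|f\|$ subject to $f^\circ(iT)=1$. It is a multiple of $J_a(iT,\cdot)$, and $\|f_0\|^2\ge1-(2+o(1))\eps^2$ by \eqref{e601}.

We now construct a function that almost attains this bound. Put $X=e^{2a}$, $\beta_1=1$, and $\beta_n=\Lambda(n)/(L\sqrt n)$ for $n\ge2$. The function
\[
\sum_{n\le X/2}\beta_n\bigl(n^{iz}-(n/X)^TX^{iz}\bigr)
\]
vanishes at $-iT$, so it is $f^\circ$ for some $f\in\mathcal B_a$. Let $f_1$ be the multiple of this $f$ with $f_1^\circ(iT)=1$. On $\R$,
\[
f_1^\circ=1+Z+O(1/T),\qquad Z(x)=\sum_{2\le n\le X/2}\beta_nn^{ix}.
\]
We have $\E|Z|^2\sim2\eps^2$ and $\E(2\Re Z)^2\sim4\eps^2$. Since $a\to\infty$, also $\E(\eta-2\Re Z)^2=o(\eps^2)$. With \eqref{e502} and \eqref{e503}, this gives
\[
\|f_1\|^2=\E\bigl(|f_1^\circ|^2(1-\eta)\bigr)=1+\E|Z|^2-\E(2\eta\Re Z)+o(\eps^2)=1-(2+o(1))\eps^2.
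\]
As $f_2=f_1-f_0$ is orthogonal to $f_0$, we conclude that
\begin{equation}\label{e602}
\|f_2\|^2=o(\eps^2).
\end{equation}

\subsection{The nodes}
The function $E(z)=e^{-iaz}f_0^\circ(z)$ is a multiple of $(z+iT)J_a(iT,z)$. Up to a constant factor it is therefore a Hermite--Biehler function generating $\mathcal B_a$; see \cite[\S4.1]{Su3}, with $iT$ in place of $i$. It has no zeros in $\Im z\ge0$. Take the branch of $\arg f_0^\circ$ that vanishes at $iT$, and put $\varphi(x)=ax-\arg f_0^\circ(x)$. For real $s,x$, the kernel $J_a(s,x)$ is a positive multiple of $\sin(\varphi(x)-\varphi(s))/(x-s)$. In particular $\varphi$ is increasing.

By \eqref{e204}, $\Gamma_{a,\theta}$ is the zero set of $(z-\gamma_0)J_a(\gamma_0,z)$. So with $\omega=\varphi(\gamma_0)$,
\begin{equation}\label{e603}
\varphi(\gamma_k)=\pi k+\omega=at_k.
\end{equation}
The symmetry of $\Gamma$ makes $\varphi$ odd. The set $\Gamma_{a,\pi}$ is symmetric and omits $0$ \cite[Lemma 3.2]{Su2}. This gives $\omega=-\pi/2$ in the last assertion of Theorem~\ref{t3}.

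Let $I_k=[t_k-1/a,t_k+1/a]$. All sums over $k$ below are restricted to $T\le t_k\le2T$. Sobolev's inequality gives
\begin{equation}\label{e604}
\sum_k\sup_{I_k}|F|^2\ll a\int_{T/2}^{3T}\bigl(|F|^2+|F'/a|^2\bigr)dx\ll aT\,\E\bigl(|F|^2+|F'/a|^2\bigr).
\end{equation}
By \eqref{e505} and the mean values of Section~\ref{s5}, almost every $I_k$ meets $\mathcal G$ and satisfies, at all its points,
\begin{equation}\label{e605}
\chi\ge\tfrac12,\qquad Z=\overline{P_a}/L+o(\eps),\qquad a|P_a|+|P_a'|+|(P_a^*)'|\le a^2\eps^{-1/4}.
\end{equation}

Take any $s_k\in I_k$ and $t\in\mathcal G$. Apply the first inequality of \eqref{e604} to $f_2G_t^2$, and then Bernstein's inequality and Lemma~\ref{l52}. We get
\[
\sum_k|f_2(s_k)|^2G_t(s_k)^4\ll a\int_\R|f_2G_t^2|^2dx\ll\eps\|f_2G_t\|^2.
\]
Integrate over $\mathcal G$ and multiply by $\delta LT$. By \eqref{e506} and \eqref{e602},
\[
\sum_k|f_2^\circ(s_k)|^2\chi(s_k)\ll aT\|f_2\|^2=o(aT\eps^2).
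\]
Consequently, for almost all $k$,
\begin{equation}\label{e606}
f_0^\circ=1+\overline{P_a}/L+o(\eps)\quad\text{on }I_k.
\end{equation}

It remains to identify the branch of the argument. On $\R$,
\[
\log^+|f_0^\circ|\le|f_1^\circ-1|+\sqrt\varrho\,|f_2^\circ|+\tfrac12\log^+(1/\varrho),
\]
and the right side has mean $O(\eps)$. Let $U$ be the Poisson integral of the left side. Both $U$ and $U-\log|f_0^\circ|$ are nonnegative harmonic functions with value $O(\eps)$ at $iT$. Kolmogorov's weak type inequality for their conjugates \cite{Ko} gives $\nu(|\arg f_0^\circ|>1)\ll\eps$. So almost every $I_k$ contains a point with $|\arg f_0^\circ|\le1$. By \eqref{e605}, \eqref{e606} and continuity,
\[
\varphi(x)=ax+\Im P_a(x)/L+o(\eps)\qquad(x\in I_k).
\]
Now \eqref{e603} shows that $\gamma_k\in I_k$ and $a|\gamma_k-t_k|\ll\eps^{3/4}$. By \eqref{e605}, $P_a$ and $P_a^*$ change by $o(a)$ between $t_k$ and $\gamma_k$. This proves \eqref{e109}, and also $\gamma_k=t_k+o(1/a)$.

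\subsection{The weights}
Let $\mathcal F_b(x)=\sin^2(bx)/(\pi bx^2)$, a probability density. Testing with the function $\sin a(x-s)/(a(x-s))$ gives
\begin{equation}\label{e607}
\frac1{J_a(s,s)}\le\frac{\mathcal F_a*w_a(s)}{2a}=\frac L{2a}\bigl(1-\mathcal F_a*\eta(s)\bigr).
\end{equation}
For the reverse inequality, let $s\in I_k$, $t\in I_k\cap\mathcal G$, $b=a+\delta$ and $f\in\mathcal B_a$. The value of $fG_t$ at $s$ is its integral against $\sin b(x-s)/(\pi(x-s))$. The Cauchy--Schwarz inequality and Lemma~\ref{l52} give
\[
|f(s)G_t(s)|^2\le(1+\eps^4)\|f\|^2\,\frac{2b}L\Bigl(\mathcal F_b*\frac1{1-\eta_*}\Bigr)(s).
\]
Here $G_t(s)=1+O(\eps^2)$ and $\|\mathcal F_b-\mathcal F_a\|_1\ll\eps^2\log(1/\eps)$. Also $(1-\eta_*)^{-1}\le\min(2,1+\eta+2\eta^2)$. Hence
\[
J_a(s,s)\le\frac{2a}L\bigl(1+\mathcal F_a*\eta(s)+2\mathcal F_a*\eta^2(s)+o(\eps)\bigr).
\]
Since $1/y\ge2-y$ for $y>0$, the two sides of \eqref{e607} differ by at most $\eps^{-1}\mathcal F_a*\eta^2(s)+o(1)$.

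The average over $k$ of $\sup_{s\in I_k}\mathcal F_a(x-s)$ is $O(T/(T^2+x^2))$. By \eqref{e503}, the average of $\sup_{I_k}\mathcal F_a*\eta^2$ is then $O(\eps^2)$. So the difference is $o(1)$ on almost every $I_k$. Finally \eqref{e501} gives
\[
\mathcal F_a*w_a(s)=\log(s/2\pi)-2\Re P_a^*(s)+o(1).
\]
Taking $s=\gamma_k$ proves \eqref{e110}.

\subsection{Completion of the proof of Theorem~\ref{t3}}\label{s64}
Suppose that, along a sequence, $a\gg L$ and $\gamma_k=t_k+o(1/a)$ for almost all $k$. As $\gamma_k$ is increasing, $[5T/4,7T/4]$ contains $(1+o(1))aT/2\pi$ nodes. All but $o(aT)$ of them satisfy $e^{2i(a\gamma-\omega)}=1+o(1)$.

By \cite[Proposition 7.1]{Su3}, the sets $\Gamma_{a,\theta}$ interlace, and $\Gamma$ meets each gap of $\Gamma_{a,\pi}$. So an interval contains at most two more nodes than zeta zeros. The Riemann--von Mangoldt formula now gives $a\asymp L$ and $X=e^{2a}\le T^{1+o(1)}$.

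Put $b=a/10$, and fix a nonzero $h\ge0$ in $C_c^\infty(5/4,7/4)$. Cutting off the Fourier transform of $h(x/T)$ gives a Schwartz function $H$ of type at most $1/2$ with $H(x)=h(x/T)+O(T^{-10}/(1+x^2))$. This error is negligible below. Indeed $\sum\kappa(\gamma)/(1+\gamma^2)\ll1$, by \eqref{e106} for $v*\widetilde v$ with $v=e^{-x}\mathbf1_{[0,1]}$. Since $\log2>1/2$, the local formula applies and gives
\[
\Sigma:=\sum_{\gamma\in\Gamma_{a,\theta}}\kappa(\gamma)P_b(\gamma)H(\gamma)\bigl(1-e^{2i(a\gamma-\omega)}\bigr)=\frac1{2\pi}\int_\R P_bH\bigl(1-e^{2i(ax-\omega)}\bigr)w_a\,dx.
\]

Insert \eqref{e501}. Its logarithm and its error term contribute $o(T)$. Among the pairs $n<e^{2b}$, $m<X$ from the two prime sums, only those with $m=n$ or $|\log(mn/X)|\le T^{-9/10}$ matter. The latter contribute
\[
\ll TL^2X^{-1/2}\sum_{n<X^{1/10}}\bigl(1+XT^{-9/10}/n\bigr)=o(T).
\]
The former contribute $-(T/2\pi)\int h\,dx\sum_{n<e^{2b}}\Lambda(n)^2/n$. Hence $|\Sigma|\gg TL^2$.

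On the other hand $J_a(s,s)\ge J_b(s,s)$. So the first inequality of \eqref{e607}, with $b$ in place of $a$, gives $\kappa(\gamma)\ll F(\gamma)$ for $\gamma\asymp T$, where $F=1+|P_b^*|^2/L^2$. The function $F|P_b|^2H$ has type less than $6b$. The local formula and the moment bounds therefore give
\[
\sum_\gamma\kappa(\gamma)^2|P_b(\gamma)|^2h(\gamma/T)\ll1+\Bigl|\int_\R F|P_b|^2Hw_{3b}\,dx\Bigr|\ll TL^3.
\]
By assumption, $\sum_\gamma|1-e^{2i(a\gamma-\omega)}|^2h(\gamma/T)=o(TL)$. The Cauchy--Schwarz inequality gives $\Sigma=o(TL^2)$, a contradiction. \hfill$\Box$

\subsection{Gaussian fluctuations}

\begin{corollary}\label{c61}
In Theorem~\ref{t3}, let $a=o(\log T)$, and choose $k$ uniformly subject to $T\le t_k\le2T$. Then
\[
\Bigl((\gamma_k-t_k)\log T,\ \ \frac1{J_a(\gamma_k,\gamma_k)}-\frac1{2a}\log\frac{t_k}{2\pi}\Bigr)
\]
converges in law to a pair of independent centered Gaussian variables with variances $1$ and $1/6$.
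\end{corollary}
\begin{proof}
By Theorem~\ref{t3}, it suffices to treat $-a^{-1}(\Im P_a(t_k),\Re P_a^*(t_k))$. By \eqref{e604}, higher prime powers contribute $O(a^{-2})$ in mean square, so we discard them.

Fix an even $r$. Moments of order at most $r$ involve averages of $(m/n)^{it_k}$, where $m$ and $n$ are products of at most $r$ primes below $e^{2a}$. Such an average is $O(T^{-1/2})$ unless $|\log(m/n)-2aj|\le T^{-1/2}$ for an integer $|j|\le r$. As $m,n=T^{o(1)}$, at most one fraction has this property for each $j$, and for $j=0$ it is $1$. Remove the $O_r(1)$ primes occurring in these fractions in lowest terms. This changes our pair by $O_r(1/a)$.

The moments now agree, up to $o(1)$, with those for independent uniform variables $p^{it_k}$. In that model the summands are uniformly small and the two coordinates are uncorrelated. Their variances are
\[
\frac1{2a^2}\sum_{p<e^{2a}}\frac{\log^2p}p\to1,\qquad
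\frac1{2a^2}\sum_{p<e^{2a}}\frac{\log^2p}p\Bigl(1-\frac{\log p}{2a}\Bigr)^2\to\frac16,
\]
up to $o(1)$. So all moments tend to the Gaussian ones.
\end{proof}

\end{document}
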